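\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\pf}{\noindent{\bf Proof}: }
\newcommand{\epf}{\hfill$\diamond$\medskip}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Exact Variation of Local Times of L\'evy and Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the classical variation in the space variable of the local time of a Markov process with a continuous potential density $u$, without assuming symmetry. Let $\Phi$ be regularly varying at zero with index $p>1$. We prove that the local time has finite $\Phi$-variation if and only if the Gaussian process with covariance $u(x,y)+u(y,x)$ does. Its limiting $\Phi$-variation is then $\int (L_t^x)^{p/2}d\Gamma(x)$, simultaneously for all $t$, where $\Gamma$ is the non-random limiting variation of the Gaussian process. For L\'evy processes we obtain a necessary and sufficient integral test in terms of the characteristic exponent, together with the exact constant. No regularity of the exponent is needed, and the test also applies to every continuous stationary Gaussian process. As an application we obtain an It\^o formula with a pathwise local time integral for every L\'evy process with a Brownian component.
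\end{abstract}

\section{Introduction}

The variation of a path in the classical sense, that is, with a supremum over all partitions, decides which functions can be integrated against it without the help of probability. It underlies both Young's integral and Lyons' theory of rough paths. For an interval $I=[x,y]$ write $\Delta_If=f(y)-f(x)$, and call a finite family of non-overlapping closed intervals a packing. The $\Phi$-variation and the limiting $\Phi$-variation of $f$ on an interval $J$ are
\[
V_\Phi(f,J)=\sup_{\pi}\sum_{I\in\pi}\Phi(|\Delta_If|),\qquad
v_\Phi(f,J)=\lim_{\delta\to0}\ \sup_{|\pi|\le\delta}\sum_{I\in\pi}\Phi(|\Delta_If|),
\]
where $\pi$ runs over the packings in $J$ and $|\pi|$ is the largest length in $\pi$. Taylor \cite{taylor} proved that Brownian motion has limiting variation $|J|$ for $\Phi(x)=x^2/(2\log\log(1/x))$. Kawada and K\^ono \cite{kk} extended this to Gaussian processes whose increments have a regularly behaved variance. For general Gaussian processes, Jain and Monrad \cite{jm} and Basse-O'Connor and Weber \cite{bw} gave sufficient conditions and necessary conditions, which differ by an iterated logarithm.

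For local times, the quadratic variation in the space variable along fixed partitions goes back to Bouleau and Yor \cite{by} and Perkins \cite{perkins}. Marcus and Rosen \cite{mr92}, \cite{mr93} found the analogue of Taylor's theorem for symmetric stable processes, and for symmetric L\'evy processes whose potential density satisfies regularity conditions. They used Dynkin's isomorphism with a Gaussian process, which requires symmetry. Motivated by It\^o's formula, Feng and Zhao showed that the local time has finite $p$-variation for all $p>2$, first for continuous semimartingales \cite{fz06}, and then for L\'evy processes with a Brownian component whose L\'evy measure satisfies $\int(|y|^{3/2}\wedge1)n(dy)<\infty$ \cite{fz08}. They conjectured that the exponent $3/2$ is critical and that the local time becomes rougher beyond it. Wang and Zhao \cite{wz} developed the integration theory for symmetric stable processes. In the absence of symmetry, the moduli of continuity of Barlow \cite{barlow} and of Eisenbaum and Kaspi \cite{ek} bound the variation from above, with the loss of a logarithm. Ray--Knight theorems are also available for certain processes built from symmetric ones; see Fitzsimmons and Rosen \cite{fr}. These results leave open which L\'evy or Markov processes have a local time of finite $p$-variation, and what the exact variation is. The purpose of this paper is to answer both questions.

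Throughout, $\Phi$ is a continuous, strictly increasing function with $\Phi(0)=0$ which is regularly varying at zero with index $p>1$, and $\phi=\Phi^{-1}$. Let $X$ be a Markov process with a continuous $1$-potential density $u$ with respect to an excessive measure, and let $\eta$ be the centred Gaussian process with
\begin{equation}\label{eta}
E\eta_x\eta_y=u(x,y)+u(y,x).
\end{equation}
Gaussian processes of this kind were associated with non-symmetric Markov processes in \cite{ek}. Our first main result, Theorem \ref{markov}, says that the local time has finite $\Phi$-variation on $J=[x',x'']$, from every starting point, if and only if $\eta$ does. In that case $\Gamma(x)=v_\Phi(\eta,[x',x])$ is non-random and, almost surely,
\begin{equation}\label{main}
v_\Phi(L_t,J)=\int_J(L_t^x)^{p/2}\,d\Gamma(x)\qquad\mbox{for all }t\ge0.
\end{equation}

Our second main result, Theorem \ref{levy}, makes this explicit for a L\'evy process with characteristic exponent $\Psi$. Put
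\begin{equation}\label{dlevy}
d(h)^2=\frac2\pi\int_{-\infty}^\infty(1-\cos\xi h)\,{\rm Re}\,\frac1{1+\Psi(\xi)}\,d\xi
\end{equation}
and, with $\inf\emptyset=\infty$,
\begin{equation}\label{kappa}
\kappa_\Phi=\inf\Big\{\lambda>0:\ \int_0^1\exp\Big(-\frac{\lambda^2\phi(h)^2}{2d(h)^2}\Big)\frac{dh}h<\infty\Big\}.
\end{equation}
Then the local time has finite $\Phi$-variation if and only if $\kappa_\Phi<\infty$, and (\ref{main}) holds with $d\Gamma=\kappa_\Phi^p\,dx$. No monotonicity or regular variation of $d$ or $\Psi$ is required. To our knowledge this test is new even for symmetric L\'evy processes, and so is its counterpart for stationary Gaussian processes (Proposition \ref{gauss}).

For instance, suppose that $X$ has a Brownian component $\sigma B$ and an arbitrary L\'evy measure. Then its semimartingale local time $\sigma^2L$ satisfies
\begin{equation}\label{eight}
v_\Phi(\sigma^2L_t,\mathbb R)=8\sigma^2t\quad\mbox{for all }t\ge0,\qquad \Phi(x)\sim\frac{x^2}{\log\log(1/x)}.
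\end{equation}
That $3/2$ is not a critical exponent for the $p$-variation can already be read from Barlow's modulus of continuity. Formula (\ref{eight}) shows that the jumps do not even change the constant.

The proof has three steps. First, in place of an isomorphism theorem, we complete the stopped local time to a compensated Poisson field with covariance (\ref{eta}). This rests on the classical time change of point processes (Meyer \cite{meyer}). Secondly, we show that this field has asymptotically the same $\Phi$-variation as $\eta$. This is the main difficulty. We use Lindeberg's method with a smoothed maximum, as in Chatterjee \cite{chat} and Chernozhukov, Chetverikov and Kato \cite{cck}, but the number of partitions is far too large for a single smoothing. We therefore compute the variation by dynamic programming over scales, and smooth each scale with its own parameter. The resulting error does not depend on the number of points. Thirdly, we compute the Gaussian variation in the stationary case, using Taylor's covering argument and an averaging argument in the spirit of Garsia, Rodemich and Rumsey \cite{grr}. In the last section we apply (\ref{eight}) to It\^o's formula.

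\section{The local time as a Poisson field}

Let $X$ be a Borel right process on a locally compact separable metric space which contains the compact interval $J=[x',x'']$. (Any arc may be identified with such an interval.) Let $U^\alpha$ be its resolvent. We assume that $U^1$ has a finite, jointly continuous density $u$ with respect to an excessive measure $m$, and that $u(x,x)>0$ for all $x$. Then every point is regular for itself, and there are local times with $E^x\int_0^\infty e^{-t}dL_t^y=u(x,y)$; see \cite[Section 3.6]{book}. We write $P$ for the law of $X$ from an arbitrary starting point, and $L_t$ for the function $x\mapsto L_t^x$. Generic constants are denoted by $C$.

Let $\bar X$ be $X$ killed at an independent exponential time of mean one, and let $\bar L$ be its local time. On an independent event of probability $e^{-t_0}$ we have $\bar L=L$ up to time $t_0$. So it suffices to prove for $\bar L$ that an event on $[0,t_0]$ has probability zero, or probability tending to zero.

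Let $F\subset J$ be finite and let $F_\partial=F\cup\{\partial\}$, where $\partial$ is the cemetery. We set $u=0$ if either argument is $\partial$. The time change $Y$ of $\bar X$ by the right continuous inverse of $\sum_{a\in F}\bar L^a$ is a Markov chain on $F_\partial$ in the time-changed filtration (\cite[Section 65]{sharpe}). Its occupation times $\ell^a_s$ are the time-changed local times, and its Green matrix is $(u(a,b))_{a,b\in F}$. Hence this matrix has an inverse $A$, and $-A$ is the generator of $Y$ on $F$. For distinct $a,b\in F$ put
\[
c_{ab}=-A_{ab},\qquad c_{a\partial}=\sum_{y\in F}A_{ay},\qquad c_{\partial b}=\sum_{y\in F}A_{yb},
\]
and put $c_{aa}=0$ for $a\in F_\partial$. For $a,b\in F_\partial$ define $w_{ab}=u(b,\cdot)-u(a,\cdot)\in\mathbb R^F$. Part (b) of the next lemma shows that the process $\eta$ in (\ref{eta}) exists. We set $\eta_\partial=0$ and $d_I=\|\Delta_I\eta\|_{L^2}$.

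\begin{lem}\label{rates}
{\rm(a)} All $c_{ab}$ are non-negative, and $\sum_bc_{\partial b}$ is bounded uniformly in $F$.

{\rm(b)} For $x,y\in F$ we have $\sum_{a,b\in F_\partial}c_{ab}w_{ab}(x)w_{ab}(y)=u(x,y)+u(y,x)$.

{\rm(c)} If $I$ has its endpoints in $F$ and $a,b\in F_\partial$, then
\begin{equation}\label{small}
|\Delta_Iw_{ab}|\le d_I^2,\qquad |E\,\Delta_I\eta\,(\eta_b-\eta_a)|\le d_I^2.
\end{equation}
In particular $\sum_{a,b}c_{ab}|\Delta_Iw_{ab}|^3\le d_I^4$.
\end{lem}
\pf (a) For $a\in F$ the $c_{ab}$ are the jump rates of $Y$. To treat $c_{\partial b}$, consider the positive measures $\nu_n=n(m-n\,mU^{n+1})$. By the resolvent equation, $\nu_nU^1=n\,mU^{n+1}\uparrow m$. Thus $h_n(z)=\int\nu_n(dx)u(x,z)\to1$ for $m$-almost every $z$, and so on a dense set. The strong Markov property gives $u(x,y)\ge u(x,z)u(z,y)/u(z,z)$. Hence, for $z$ near $y$,
\[
h_n(z)\frac{u(z,y)}{u(z,z)}\le h_n(y)\le h_n(z)\frac{u(y,y)}{u(y,z)}.
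\]
By continuity of $u$, it follows that $h_n(y)\to1$ for every $y$. Also $u(x,y)=\sum_{b\in F}P^x(Y_0=b)u(b,y)$ for $y\in F$. Therefore
\[
c_{\partial b}=\lim_n\sum_{y\in F}h_n(y)A_{yb}=\lim_n\int\nu_n(dx)P^x(Y_0=b)\ge0.
\]
Next, $\sum_bc_{\partial b}u(b,x)=1$ for $x\in F$. Since $J$ is covered by finitely many intervals $I$ such that $u$ is bounded away from zero on $I\times I$, the uniform bound follows.

(b) For $a\in F$ we have $\sum_bc_{ab}=\sum_bc_{ba}=A_{aa}$. So if $f(\partial)=0$, then $\sum c_{ab}(f(b)-f(a))^2=2\langle f,Af\rangle$. Apply this to $f=\sum_x\mu_xu(\cdot,x)$, for which $Af=\mu$, and polarize.

(c) Let $I=[x,y]$ and $f=u(\cdot,y)-u(\cdot,x)$. By (a), the transpose of $-A$ also generates a transient chain, and its Green matrix is the transpose of $u$. Hence $u(x,y)\le u(x,x)$ and $u(y,x)\le u(y,y)$, that is, $f(x)\le f(\partial)=0\le f(y)$. Since $f$ is harmonic for $Y$ off $\{x,y,\partial\}$, its oscillation on $F_\partial$ is $f(y)-f(x)=d_I^2/2$. This proves the first inequality. The same oscillation bound holds for $u(y,\cdot)-u(x,\cdot)$, and adding the two proves the second. The last claim follows from (b). \epf

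Let $\Pi_{ab}$, $a,b\in F_\partial$, be independent Poisson processes with rates $c_{ab}$, and define
\[
Z_F(r)=\sum_{a,b\in F_\partial}w_{ab}\big(\Pi_{ab}(r)-rc_{ab}\big),\qquad r\ge0.
\]
By Lemma \ref{rates}, $Z_F(r)$ has the same mean and covariance as $\sqrt r\,\eta$ on $F$.

Let $N_{ab}(s)$ be the number of jumps of $Y$ from $a$ to $b$ up to time $s$. Since $\sum_bc_{ab}w_{ab}(x)=-1_{\{a=x\}}$ for $a\in F$, we have the following identity in $\mathbb R^F$:
\begin{equation}\label{tanaka}
\ell_s+w_{Y_0Y_s}=\sum_{a\in F,\,b\in F_\partial}w_{ab}\big(N_{ab}(s)-c_{ab}\ell_s^a\big).
\end{equation}
Take $F$ to consist of the endpoints of $I$. The increment over $I$ of the right side is a martingale with jumps at most $d_I^2$ and predictable bracket at most $d_I^2\max_a\ell^a_\infty$. Each $\ell^a_\infty$ is dominated by an exponential variable of mean $u(a,a)$. The Burkholder--Rosenthal inequality, applied to this martingale and to $\Delta_IZ_F$, gives for $q\ge2$
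\begin{equation}\label{moments}
E\sup_t|\Delta_I\bar L_t|^q\le C_q\,d_I^q,\qquad E|\Delta_IZ_F(r)|^q\le C_{q,r}\,d_I^q.
\end{equation}
The second bound holds for every $F$ containing the endpoints of $I$.

\begin{lem}\label{complete}
Let $T$ be a stopping time of $\bar X$ with $\max_F\bar L_T\le r$. Given $\bar X$, let $\tilde N'_{ab}$ be independent centred Poisson variables, with parameters $c_{ab}(r-\bar L_T^a)$ if $a\in F$ and $rc_{\partial b}$ if $a=\partial$. Put $S=\sum_{a\in F}\bar L_T^a$ and
\[
Z'=\sum_{a\in F,\,b\in F_\partial}w_{ab}\tilde N'_{ab},\qquad R=w_{Y_0Y_S}+\sum_{b\in F}w_{\partial b}\tilde N'_{\partial b}.
\]
Then $\bar L_T+R+Z'$ has the law of $Z_F(r)$.
\end{lem}
\pf The variable $S$ is a bounded stopping time of the time-changed filtration, and $\ell_S=\bar L_T$. For real $\theta_{ab}$, the local martingale
\[
\exp\sum_{a\in F,\,b\in F_\partial}\Big(i\theta_{ab}N_{ab}(s)+(e^{i\theta_{ab}}-1)c_{ab}(r-\ell_s^a)\Big)
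\]
is bounded up to time $S$. Its value at $S$ is the conditional characteristic function, given $\bar X$, of the variables $N_{ab}(S)+N'_{ab}$, where $N'_{ab}$ are the uncentred Poisson variables. By optional stopping, these are independent Poisson variables with means $rc_{ab}$. The claim now follows from (\ref{tanaka}). \epf

Let $F_j\subset J$ be finite sets and let $\|\cdot\|_j$ be seminorms on $\mathbb R^{F_j}$. We call this sequence {\it admissible with constant} $\kappa\in[0,\infty)$ if, as $j\to\infty$,
\[
\max_{a,b\in F_j\cup\{\partial\}}\|w_{ab}\|_j\to0,\qquad\mbox{and}\qquad\|Z_{F_j}(r)\|_j\to\kappa\sqrt r\ \mbox{ in probability for every }r>0.
\]

\begin{prop}\label{transfer}
Let $\|\cdot\|_j$ be admissible with constant $\kappa$. Let $0\le r'<r$ and $\ve,t_0>0$. Then, with probability tending to one,
\begin{equation}\label{sandwich}
\kappa\big(\sqrt r-\sqrt{r-r'}\big)-\ve<\|L_t\|_j<\kappa\sqrt r+\ve
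\end{equation}
holds at all times $t\le t_0$ at which $r'\le L_t\le r$ on $F_j$.
\end{prop}
\pf Write $Z_j=Z_{F_j}$. We first show that $\|Z_j(r)\|_j$ converges in $L^1$. Montgomery-Smith's maximal inequality for sums of i.i.d.\ vectors \cite{ms} gives
\[
P\Big(\sup_{s\le r}\|Z_j(s)\|_j>30K\Big)\le9P(\|Z_j(r)\|_j>K).
\]
For $K=\kappa\sqrt r+1$ and large $j$, the right side is at most $1/2$ and the jumps of $Z_j$ have seminorm at most one. By the strong Markov property, the supremum then exceeds $k(30K+1)$ with probability at most $2^{-k}$. This gives uniform integrability.

Let $B_j$ be the closed set of $f\in[r',r]^{F_j}$ which violate (\ref{sandwich}). Let $T$ be the minimum of $t_0$, the first time that $\bar L_t\in B_j$, and $\inf\{t:\max_{F_j}\bar L_t>r\}$. Since local times increase, it suffices to show that $P(\bar L_T\in B_j)\to0$.

Let $Z=\bar L_T+R+Z'$ be as in Lemma \ref{complete}. By Lemma \ref{rates}(a), $E\|R\|_j\to0$. As $Z'$ is centred given $\bar X$ and $R$, Jensen's inequality gives
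\[
E\big(\|\bar L_T+R\|_j-\kappa\sqrt r\big)^+\le E\big(\|Z\|_j-\kappa\sqrt r\big)^+\to0.
\]
This takes care of the upper bound. On the event $\Omega'=\{\min_{F_j}\bar L_T\ge r'\}$, we can add to $Z'$ a conditionally independent centred Poisson sum so as to obtain a copy of $Z_j(r-r')$. So, by Jensen's inequality again,
\[
E\,1_{\Omega'}\big(\|Z'\|_j-\kappa\sqrt{r-r'}\big)^+\le E\big(\|Z_j(r-r')\|_j-\kappa\sqrt{r-r'}\big)^+\to0.
\]
The lower bound follows from $\|\bar L_T\|_j\ge\|Z\|_j-\|Z'\|_j-\|R\|_j$. \epf

\section{The $\Phi$-variation of the local time of Markov processes}

We begin with some elementary facts. A function of finite $\Phi$-variation is bounded and has one-sided limits. For continuous $f$, the quantity $v_\Phi(f,\cdot)$ is additive over adjacent intervals, it is finite if and only if $V_\Phi(f,\cdot)$ is, and $v_\Phi(\lambda f,\cdot)=|\lambda|^pv_\Phi(f,\cdot)$. None of our results changes when $\Phi$ is replaced by a function asymptotically equivalent to it at zero. By \cite[Theorem 1.8.2]{bgt} we may therefore assume that $\Phi$ is convex, and that $\Phi(x)/x^p$ has a finite positive limit at infinity. When a process is not known to be continuous, its variation is computed along the rational points.

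The argument divides according to whether or not
\begin{equation}\label{dvar}
\sup_\pi\sum_{I\in\pi}\Phi(d_I)<\infty,
\end{equation}
the supremum being over the packings in $J$. In both cases we use the following form of Lindeberg's method. Let $G:\mathbb R^F\to\mathbb R$ be smooth, with bounded derivatives of orders one to three. Write $D_{ab}$ for the derivative in the direction $w_{ab}$. Define the seminorms $[G]_0=\sup_f\max_{a,b}|D_{ab}G(f)|$ and
\[
[G]_i=\sup_{f\in\mathbb R^F}\Big(\sum_{a,b}c_{ab}\sup_{0\le\theta\le1}|D_{ab}^iG(f+\theta w_{ab})|^{3/i}\Big)^{i/3},\qquad i=1,2,3.
\]

\begin{lem}\label{lind}
{\rm(a)} For $g\in C_b^3(\mathbb R)$ there is a constant $C_g$, independent of $F$ and $G$, such that
\[
\big|Eg(G(Z_F(r)))-Eg(G(\sqrt r\eta))\big|\le C_g\,r\big([G]_3+[G]_1[G]_2+[G]_1^3\big).
\]

{\rm(b)} Let $\beta>0$ and let $G=\beta^{-1}\log\sum_{l=1}^Ne^{\beta G_l}$. Put $B_i=\max_l[G_l]_i$ and $\Lambda=e^{4\beta B_0}$. Then $0\le G-\max_lG_l\le\beta^{-1}\log N$, $[G]_0\le B_0$, and
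\[
[G]_1\le\Lambda B_1,\qquad[G]_2\le\Lambda(B_2+\beta B_1^2),\qquad[G]_3\le\Lambda(B_3+6\beta B_1B_2+8\beta^2B_1^3).
\]
\end{lem}
\pf (a) Let $\tilde G=g\circ G$ and $f_s=Z_F(s)+\sqrt{r-s}\,\eta$, with $Z_F$ and $\eta$ independent. By Lemma \ref{rates}(b),
\[
\frac d{ds}E\tilde G(f_s)=E\sum_{a,b}c_{ab}\Big(\tilde G(f_s+w_{ab})-\tilde G(f_s)-D_{ab}\tilde G(f_s)-\frac12D_{ab}^2\tilde G(f_s)\Big).
\]
This is at most $[\tilde G]_3/6$ in absolute value. The chain rule and H\"older's inequality give the claim.

(b) The bound on $G-\max_l G_l$ is clear. Let $\langle\cdot\rangle$ be the average over $l$ with the weights $p_l=e^{\beta(G_l-G)}$. With $D=D_{ab}$ we have
\begin{eqnarray*}
DG&=&\langle DG_l\rangle,\qquad D^2G=\langle D^2G_l\rangle+\beta\langle(DG_l-DG)^2\rangle,\\
D^3G&=&\langle D^3G_l\rangle+3\beta\langle D^2G_l\,(DG_l-DG)\rangle+\beta^2\langle(DG_l-DG)^3\rangle.
\end{eqnarray*}
Thus $[G]_0\le B_0$ and $p_l(f+\theta w_{ab})\le\Lambda^{1/2}p_l(f)$. Bound the second and third central moments by $\langle|DG_l|^2\rangle$ and $8\langle|DG_l|^3\rangle$, and the mixed moment by $\langle|D^2G_l||DG_l|\rangle+\langle|D^2G_l|\rangle\langle|DG_l|\rangle$. Then replace the weights by $\Lambda^{1/2}p_l(f)$, which do not depend on $a$, $b$ or $\theta$. Minkowski's and H\"older's inequalities give the remaining estimates. \epf

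Suppose first that (\ref{dvar}) holds. Fix
\[
\gamma=\frac1{25p},\qquad\ve_0=\frac\gamma{4p},\qquad\frac{1-\ve_0}p<H<H'<\frac1p.
\]
Then $\ve_0<\gamma H$ and $H/3-\gamma-\ve_0\ge5\gamma$. By (\ref{dvar}), the map $x\mapsto\eta_x$ is a continuous path in $L^2$ of finite $1/H'$-variation. It therefore becomes H\"older continuous after an increasing homeomorphic change of variable (\cite[Chapter 5]{fv}). Such a change affects neither $V_\Phi$ nor $v_\Phi$, so we may assume that
\begin{equation}\label{holder}
J=[0,1],\qquad d_I\le C|I|^{H'}.
\end{equation}
By (\ref{moments}) and Kolmogorov's theorem, $\eta$ and $L$ have continuous versions on $J$ and on $[0,\infty)\times J$. We use these versions.

For $k\le M$ let $F_M=2^{-M}\mathbb Z\cap[0,1]$. Let $V_{k,M}(f)$ be the maximum of $\sum_{I\in\pi}\Phi(|\Delta_If|)$ over the packings with endpoints in $F_M$ and $|\pi|\le2^{-k}$. The next proposition is the main estimate of the paper. Its essential feature is the uniformity in $M$.

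\begin{prop}\label{invariance}
Assume {\rm(\ref{holder})}. Let $g\in C_b^3(\mathbb R)$ and $r,\lambda_0>0$. Then
\[
\lim_{k\to\infty}\ \sup_{M\ge k,\ \lambda\ge\lambda_0}\Big|Eg\big(V_{k,M}(Z_{F_M}(r)/\lambda)\big)-Eg\big(V_{k,M}(\sqrt r\eta/\lambda)\big)\Big|=0.
\]
\end{prop}
\pf We use only that $\Phi$ is increasing and convex, that $\Phi(0)=0$, and that
\begin{equation}\label{size}
\Phi(2\cdot2^{-Hn})\le C2^{-(1-\ve_0)n}.
\end{equation}
These properties hold for $\Phi(\cdot/\lambda)$ uniformly in $\lambda\ge\lambda_0$, so we may take $\lambda=1$. Below, $k$ is large and the constants do not depend on $k$ or $M$.

{\it Step 1. Reduction to few intervals at each scale.} Let $k\le n\le M$. An $n$-cell is a dyadic subinterval of $[0,1]$ of length $2^{-\lfloor(1-\gamma)n\rfloor}$. Each $n$-cell is the union of one or two $(n+1)$-cells. An $n$-interval is an interval which lies in an $n$-cell, has length between $2^{-n-2}$ and $2^{-n}$, and has its endpoints in $F_M\cap F_{\lceil(1+\gamma)n\rceil}$.

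Let $\psi_n$ be the convolution of $s\mapsto\Phi(|s|\wedge2^{-Hn})$ with a standard mollifier of width $2^{-(H+\gamma)n}$. By convexity and (\ref{size}), $\Phi$ has Lipschitz constant at most $C2^{-(1-\ve_0)n}2^{Hn}$ on $[0,2^{-Hn}]$. Hence
\begin{equation}\label{psi}
|\psi_n(s)-\Phi(|s|\wedge2^{-Hn})|\le C2^{-(1-\ve_0+\gamma)n},\qquad|\psi_n^{(i)}|\le C2^{-(1-\ve_0)n}2^{i(H+\gamma)n}\quad(i\le3).
\end{equation}
A system is a packing in which each interval $I$ carries a label $n(I)\in[k,M]$ such that $I$ is an $n(I)$-interval. Let $W(f)$ be the maximum of $\sum_I\psi_{n(I)}(\Delta_If)$ over all systems.

Call $f$ regular if $|f(x)-f(y)|\le|x-y|^H$ whenever $x,y\in F_M$ and $|x-y|\le2^{-k}$. By (\ref{moments}), (\ref{holder}) and Kolmogorov's estimate, $Z_{F_M}(r)$ and $\sqrt r\eta$ are regular with probability tending to one as $k\to\infty$, uniformly in $M$. We claim that for regular $f$,
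\begin{equation}\label{VW}
|V_{k,M}(f)-W(f)|\le C\sum_{n\ge k}2^{-(\gamma H-\ve_0)n}.
\end{equation}
A system has at most $2^{n+2}$ intervals with label $n$, so the upper bound for $W$ follows from (\ref{psi}). Conversely, take a packing which attains $V_{k,M}(f)$, and consider its intervals with length in $(2^{-n-1},2^{-n}]$. At most $2^{(1-\gamma)n}$ of them fail to lie in an $n$-cell. Discarding these costs at most $C2^{-(\gamma-\ve_0)n}$. Each of the others, at most $2^{n+1}$ in number, becomes an $n$-interval when its endpoints are moved inwards by at most $2^{-(1+\gamma)n}$. This changes $\Phi(|\Delta_If|)$ by at most $C2^{-(1-\ve_0)n}2^{-\gamma Hn}$. Together with (\ref{psi}) this proves (\ref{VW}).

{\it Step 2. Dynamic programming.} Let $Q$ be an $n$-cell and let $O$ be a finite union of intervals. Let $|Q|W_n(Q,O)$ be the maximum of $\sum_I\psi_{n(I)}(\Delta_If)$ over the systems in $Q$ which have labels at least $n$ and do not overlap $O$. We regard it as a function of $f$. With $W_{M+1}=0$ we have
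\begin{equation}\label{dp}
W_n(Q,O)=\max_\pi\Big\{h_\pi+\sum_{Q'}\frac{|Q'|}{|Q|}W_{n+1}\Big(Q',O\cup\bigcup_{I\in\pi}I\Big)\Big\},\qquad h_\pi(f)=\frac1{|Q|}\sum_{I\in\pi}\psi_n(\Delta_If).
\end{equation}
Here $Q'$ runs over the $(n+1)$-cells in $Q$, and $\pi$ runs over the possibly empty packings of $n$-intervals in $Q$ which do not overlap $O$. Moreover $W=\sum_Q|Q|W_k(Q,\emptyset)$, the sum being over the $k$-cells.

A packing is determined by its sets of left and right endpoints. So the logarithm of the number of terms in the maximum in (\ref{dp}) is at most $C2^{2\gamma n}$. Define $G_n(Q,O)$ by the same recursion, with the maximum replaced by the smoothed maximum of Lemma \ref{lind}(b) with parameter $\beta_n=2^{3\gamma n}$. Put $G=\sum_Q|Q|G_k(Q,\emptyset)$. The weights $|Q'|/|Q|$ add up to one, and hence
\begin{equation}\label{WG}
\sup_f|G(f)-W(f)|\le C\sum_{n\ge k}2^{-\gamma n}.
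\end{equation}

{\it Step 3. Derivatives.} Put $s_n=2^{-5\gamma n}$. The sum defining $h_\pi$ has at most $2^{n+2}|Q|$ terms, and $d_I\le C2^{-Hn}$ in each of them. By (\ref{psi}) and Lemma \ref{rates}(c),
\[
[h_\pi]_0\le C2^{(\ve_0+\gamma-H)n}\le Cs_n,\qquad[h_\pi]_i\le C2^{\ve_0n}\big(2^{(H+\gamma)n}2^{-4Hn/3}\big)^i\le Cs_n^i\quad(i=1,2,3).
\]
Let $B_i(n)$ be the supremum of $[G_n(Q,O)]_i$ over $Q$ and $O$. Lemma \ref{lind}(b) first gives $B_0(n)\le Cs_n+B_0(n+1)$, so that $B_0(n)\le Cs_n$. The factor $\Lambda$ at level $n$ is therefore at most $\Lambda_n=\exp(C2^{-2\gamma n})$, and $\prod_n\Lambda_n<\infty$. The other estimates of that lemma now give, one after another,
\[
\begin{array}{lll}
B_1(n)\le\Lambda_n\big(B_1(n+1)+Cs_n\big),&\mbox{ so that }&B_1(n)\le Cs_n,\\[2pt]
B_2(n)\le\Lambda_n\big(B_2(n+1)+C\beta_ns_n^2\big),&\mbox{ so that }&B_2(n)\le C\beta_ns_n^2,\\[2pt]
B_3(n)\le\Lambda_n\big(B_3(n+1)+C\beta_n^2s_n^3\big),&\mbox{ so that }&B_3(n)\le C\beta_n^2s_n^3.
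\end{array}
\]
Thus $[G]_i\le C2^{-5\gamma k}$ for $i=1,2,3$. By Lemma \ref{lind}(a), the assertion holds with $G$ in place of $V_{k,M}$. We conclude by (\ref{VW}) and (\ref{WG}). \epf

When (\ref{dvar}) fails, a simpler family of seminorms suffices.

\begin{lem}\label{unbounded}
If {\rm(\ref{dvar})} fails, then $V_\Phi(\eta,J)=\infty$ a.s. Moreover there is an admissible sequence on sets of rationals, with constant $\sqrt{2/\pi}$, such that $\|f\|_j\to0$ whenever $V_\Phi(f,J)<\infty$.
\end{lem}
\pf By continuity of $u$, for each $\delta>0$ the intervals with $d_I>\delta$ contribute a bounded amount to the sums in (\ref{dvar}). So we can find packings $\pi_1,\pi_2,\ldots$ with rational endpoints and $d_I>0$ such that
\[
S_i:=\sum_{I\in\pi_i}\Phi(d_I)\to\infty,\qquad\max_{I\in\pi_{i+1}}d_I\le\frac12\min_{I\in\pi_i}d_I.
\]
Let $F_j$ be the set of endpoints of $\pi_1,\ldots,\pi_j$, and define the weighted average
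\[
\|f\|_j=\frac1j\sum_{i=1}^j\sum_{I\in\pi_i}\frac{\Phi(d_I)}{S_i}\,\frac{|\Delta_If|}{d_I}.
\]
By convexity, $x\Phi(y)/y\le\Phi(x)+\Phi(y)$. Hence $K\|f\|_j\le1+V_\Phi(Kf,J)\,j^{-1}\sum_{i\le j}S_i^{-1}$ for every $K>0$. So $\|f\|_j\to0$ if $V_\Phi(f,J)<\infty$.

By (\ref{small}), $\|w_{ab}\|_j\le C/j$. Also by (\ref{small}), the correlation of $\Delta_I\eta$ and $\Delta_{I'}\eta$ is at most $2^{-|i-i'|}$ in absolute value when $I\in\pi_i$ and $I'\in\pi_{i'}$. Hence $\|\eta\|_j$ has mean $\sqrt{2/\pi}$ and variance at most $3/j$. It converges to $\sqrt{2/\pi}$ in probability, and so $V_\Phi(\eta,J)=\infty$ a.s.

Finally, replace $|\Delta_If|/d_I$ by $((\Delta_If/d_I)^2+\delta^2)^{1/2}$ in the definition of $\|f\|_j$. This gives a smooth function $G$ within $\delta$ of $\|\cdot\|_j$. By Lemma \ref{rates}(c), the seminorms $[\,\cdot\,]_1$, $[\,\cdot\,]_2$, $[\,\cdot\,]_3$ of the function substituted for the interval $I$ are at most $C_\delta d_I^{1/3}$. So those of $G$ are at most $C_\delta/j$. Lemma \ref{lind}(a) now shows that $\|Z_{F_j}(r)\|_j\to\sqrt{2r/\pi}$ in probability. \epf

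We can now prove the main result of this section.

\begin{thm}\label{markov}
Let $X$ be as in Section 2. The event $\{V_\Phi(\eta,J)<\infty\}$ has probability zero or one.

{\rm(i)} Suppose that it has probability one. Then $\eta$ and $L$ have continuous versions on $J$ and on $[0,\infty)\times J$, and $\Gamma(x)=v_\Phi(\eta,[x',x])$ is non-random for each $x$. Almost surely, for all $t\ge0$, the function $L_t$ has finite $\Phi$-variation on $J$ and
\[
v_\Phi(L_t,J)=\int_J(L_t^x)^{p/2}\,d\Gamma(x).
\]

{\rm(ii)} Suppose that it has probability zero. Then there is $z\in J$ such that $\eta$ a.s.\ has infinite $\Phi$-variation on every neighbourhood of $z$ in $J$. For any such $z$, almost surely, $L_t$ has infinite $\Phi$-variation on every such neighbourhood at all times $t$ with $L_t^z>0$. Under $P^z$ this means at all $t>0$.
\end{thm}
\pf Suppose first that (\ref{dvar}) holds, and assume (\ref{holder}). Define the seminorms
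\[
\|f\|_{k,M}=\inf\{\lambda>0:V_{k,M}(f/\lambda)\le1\},\qquad\|f\|_{k,\infty}=\sup_M\|f\|_{k,M}.
\]
For continuous $f$, the numbers $\|f\|_{k,\infty}$ decrease to $v_\Phi(f,J)^{1/p}$. The latter is thus a seminorm, possibly infinite. Since $2Hp>1$, we have
\begin{equation}\label{null}
\sup\{\|f\|_{k,\infty}:\ |\Delta_If|\le d_I^2\mbox{ for all }I\}\to0\qquad\mbox{as }k\to\infty.
\end{equation}
By (\ref{small}), this applies to the functions $w_{ab}$ and to $x\mapsto E\eta_x\eta_y$. So $v_\Phi(\eta,J)$ is unchanged when we subtract from $\eta$ its conditional expectation given finitely many coordinates. It is therefore independent of every finite set of coordinates, and $\kappa=v_\Phi(\eta,J)^{1/p}$ is a.s.\ a constant in $[0,\infty]$. Together with Lemma \ref{unbounded}, this proves the zero-one law.

We next note the following consequence of Proposition \ref{invariance}.
\begin{itemize}
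\item[$(*)$] If $M_k\ge k$, $\lambda_k\ge1$ and $\|\eta\|_{k,M_k}/\lambda_k$ converges in probability to a finite constant $c$, then $\|\cdot\|_{k,M_k}/\lambda_k$ is admissible with constant $c$.
\end{itemize}
The condition on $w_{ab}$ follows from (\ref{null}). If $s>c\sqrt r$, then by convexity there is $\delta>0$ such that $V_{k,M_k}(\sqrt r\eta/(s\lambda_k))\le1-\delta$ with probability tending to one. By Proposition \ref{invariance}, $V_{k,M_k}(Z_{F_{M_k}}(r)/(s\lambda_k))\le1$, and hence $\|Z_{F_{M_k}}(r)\|_{k,M_k}\le s\lambda_k$, with probability tending to one. If $0<s<c\sqrt r$, the same argument with $1+\delta$ gives the reverse inequality. This proves $(*)$.

(i) By Lemma \ref{unbounded}, (\ref{dvar}) holds, and $\kappa<\infty$. Fix $0\le r'<r$ and $\ve,t_0>0$. For $k\le M\le\infty$, let $\Omega_{k,M}$ be the event that at some time $t\le t_0$ we have $\sup_JL_t\le r$ and $\|L_t\|_{k,M}>\kappa\sqrt r+\ve$. These events increase to $\Omega_{k,\infty}$ as $M\to\infty$. Choose $M_k$ so large that $P(\Omega_{k,\infty}\setminus\Omega_{k,M_k})\to0$ and $\|\eta\|_{k,M_k}\to\kappa$ in probability. By $(*)$ and Proposition \ref{transfer}, $P(\Omega_{k,\infty})\to0$. The lower bound in (\ref{sandwich}) passes to $\|L_t\|_{k,\infty}$ by monotonicity. Letting $k\to\infty$, we find that a.s.
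\[
\kappa\big(\sqrt r-\sqrt{r-r'}\big)-\ve\le v_\Phi(L_t,J)^{1/p}\le\kappa\sqrt r+\ve
\]
at all $t\le t_0$ at which $r'\le L_t\le r$ on $J$.

Now let $r',r,\ve,t_0$ run through the rationals, and apply the result to each interval $I$ of a fixed sequence of partitions of $J$ with mesh tending to zero. The constant belonging to $I$ is $(\Delta_I\Gamma)^{1/p}$. So a.s., for all $t$ and all such $I$,
\[
\Big(\sqrt{\textstyle\sup_IL_t}-\sqrt{\textstyle\sup_IL_t-\inf_IL_t}\Big)^p\Delta_I\Gamma\le v_\Phi(L_t,I)\le\big({\textstyle\sup_I}L_t\big)^{p/2}\Delta_I\Gamma.
\]
Summing over a partition and using the uniform continuity of $L_t$, we obtain the formula.

(ii) The existence of $z$ follows from the zero-one law and compactness. Let $J'$ be a compact interval which is a neighbourhood of $z$ in $J$. We claim that there is an admissible sequence on $J'$, with a positive constant, such that $\|L_t\|_j\to0$ whenever $V_\Phi(L_t,J')<\infty$.

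If (\ref{dvar}) fails on $J'$, this is Lemma \ref{unbounded}. Otherwise we use the construction above on $J'$, where now $\kappa=\infty$. Choose $M_k$ such that $\lambda_k:=E\|\eta\|_{k,M_k}\ge k$. Every $f$ in the unit ball of the Cameron--Martin space of $\eta$ satisfies $|\Delta_If|\le d_I$. By (\ref{dvar}), the seminorms $\|\cdot\|_{k,M_k}$ are uniformly bounded on this ball. By the Gaussian Poincar\'e inequality, the variances of $\|\eta\|_{k,M_k}$ are bounded. So $(*)$ applies with $c=1$. Since $L$ is continuous on $J'$ and $\|L_t\|_{k,M_k}\le1\vee V_\Phi(L_t,J')$, the claim follows.

Fix $0<r'<r$. By the claim, Proposition \ref{transfer} and Fatou's lemma, there is a.s.\ no time $t$ at which $V_\Phi(L_t,J')<\infty$ and $r'\le L_t\le r$ on the rationals of $J'$. We may take one null set for all rational $r',r$ and for a sequence of intervals $J'$ shrinking to $z$.

By (\ref{moments}), on each side of $z$ in $J$ there is a non-random sequence of rationals $x_n\to z$ such that a.s.\ $L_t^{x_n}\to L_t^z$ for all $t$. Suppose that $L_t^z>0$ and that $L_t$ has finite $\Phi$-variation near $z$. Then its one-sided limits at $z$ along the rationals exist, and they must equal $L_t^z$. So $L_t$ is bounded and bounded away from zero on the rationals of a small $J'$. We have just excluded this. \epf

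\section{An integral test for L\'evy processes}

To use Theorem \ref{markov} for L\'evy processes we need the variation of a stationary Gaussian process. Until the end of the proof of Proposition \ref{gauss}, $\eta$ is any centred stationary Gaussian process on $\mathbb R$ which is continuous in $L^2$. We put $d(h)=\|\eta_h-\eta_0\|_{L^2}$ and define $\kappa_\Phi$ by (\ref{kappa}). Let
\[
\alpha(h)=\frac{d(h)}{\phi(h)},\qquad d^*(h)=\max_{s\le h}d(s),\qquad\alpha^*(h)=\frac{d^*(h)}{\phi(h)},\qquad\mu(dh)=\frac{dh}h.
\]
If $d^*(h)=d(s_0)$ with $s_0\le h$, then $d^*(h)\le d(s)+d(s+s_0)$ for every $s\in[h,2h]$. So $d\ge d^*(h)/2$ on a subset of $[h,3h]$ of length at least $h/2$. Since $\phi$ is concave, it follows that
\begin{equation}\label{spread}
\mu\{s\in[h,3h]:\alpha(s)\ge\alpha^*(h)/6\}\ge1/6.
\end{equation}
In particular, $\kappa_\Phi<\infty$ implies that $\alpha(h)\to0$ as $h\to0$. By Fubini's theorem, (\ref{spread}) also gives, for $a>0$,
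\begin{equation}\label{weak}
\mu\{h\le1/3:\alpha^*(h)>6a\}\le7\mu\{h\le1:\alpha(h)>a\}.
\end{equation}

\begin{prop}\label{gauss}
If $\eta$ has continuous paths, then $v_\Phi(\eta,J)=\kappa_\Phi^p|J|$ a.s., whether or not $\kappa_\Phi$ is finite.
\end{prop}
\pf We may assume that $d$ does not vanish identically.

{\it Lower bound.} Let $\zeta_h=(\eta_h-\eta_0)/\phi(h)$ and $K=\limsup_{h\downarrow0}|\zeta_h|$. The part of $\eta$ with spectrum in a bounded set is smooth, and $h/\phi(h)\to0$. By Kolmogorov's zero-one law, $K$ is therefore a constant in $[0,\infty]$. Let $0<\lambda<K$. By stationarity and Fubini's theorem, a.s.\ almost every $x\in J$ is the left endpoint of arbitrarily short intervals $I$ with $|\Delta_I\eta|>\lambda\phi(|I|)$. Since $\Phi(\lambda\phi(h))\sim\lambda^ph$, Vitali's covering theorem gives $v_\Phi(\eta,J)\ge K^p|J|$. It remains to show that $\kappa_\Phi\le K$ when $K<\infty$.

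In that case the Gaussian supremum $\sup_{h\le1}|\zeta_h|$ is finite, hence integrable. So $a_0=\sup_{h\le1}\alpha(h)$ is finite, and $E\sup_{h\le\delta}|\zeta_h|\to K$ as $\delta\to0$. Fix $\rho\in(0,1)$ and put
\[
a_k=a_0\rho^k,\qquad\mu_k=\mu\{h\le1:\alpha(h)>a_k\}.
\]
We choose a small $\theta$, and then a small $\delta\le\theta/3$, both independent of $k$, and consider
\[
S_k=\{h\le\delta:\ \alpha(h)>\rho a_k,\ \alpha^*(\theta h)\le6a_k,\ \alpha^*(h/\theta)\le6a_k\}.
\]
By (\ref{weak}) and the scale invariance of $\mu$,
\begin{equation}\label{recursion}
\mu_{k+1}\le\log(1/\delta)+14\mu_k+\mu(S_k).
\end{equation}

Let $\nu$ be the spectral measure of $\eta$, so that $d(s)^2=2\int(1-\cos\xi s)\nu(d\xi)$. The usual truncation inequalities give
\[
s^2\int_{|\xi|\le1/s}\xi^2\nu(d\xi)+\nu\{|\xi|\ge1/s\}\le Cd^*(s)^2.
\]
Let $\zeta'_h$ be the part of $\zeta_h$ with spectrum in $\theta/h<|\xi|<1/(\theta h)$. Taking $s=h/\theta$ and $s=\theta h$, we get for $h\in S_k$
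\[
\|\zeta_h-\zeta'_h\|_{L^2}\le Ca_k\,\frac{\theta\phi(h/\theta)+\phi(\theta h)}{\phi(h)}.
\]
As $h\to0$, the fraction tends to $\theta^{1-1/p}+\theta^{1/p}$. Call $h'<h$ separated if $h'\le\theta^2h$; then $\zeta'_h$ and $\zeta'_{h'}$ are independent. We can thus choose $\theta$ and $\delta$ so that $E\sup_{h\le\delta}|\zeta_h|\le K+1-\rho$ and
\[
\|\zeta_h-\zeta_{h'}\|_{L^2}\ge\sqrt2\rho^2a_k\qquad\mbox{for all $k$ and all separated }h,h'\in S_k.
\]
Suppose that $S_k$ contains $N$ pairwise separated points. If $N$ exceeds a constant depending on $\rho$, the Sudakov--Fernique comparison with independent normal variables gives $\rho^3a_k\sqrt{2\log N}\le K+1-\rho$. Put $K_\rho=(K+1-\rho)/\rho^3$. Taking a maximal separated set, we conclude that $\mu(S_k)\le C\exp(K_\rho^2/(2a_k^2))$. Since $\mu_0=0$, (\ref{recursion}) gives $\mu_{k+1}\le C15^k\exp(K_\rho^2/(2a_k^2))$. Hence, for $\lambda>K_\rho$,
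\[
\int_0^1e^{-\lambda^2/(2\alpha(h)^2)}\mu(dh)\le\sum_{k\ge0}\mu_{k+1}e^{-\lambda^2/(2a_k^2)}<\infty.
\]
Letting $\rho\to1$, we obtain $\kappa_\Phi\le K$.

{\it Upper bound.} Suppose that $\kappa_\Phi<\lambda<\infty$. Let $q=8p$ and put
\[
W(x,y)=\Big(\frac{|\eta_x-\eta_y|}{\phi(|x-y|)}-\lambda\Big)^+,\qquad Q_\delta(z)=\int_{z-\delta}^{z+\delta}\!\int_{z-\delta}^{z+\delta}\frac{W(x,y)^q\,dx\,dy}{(|x-z|+|y-z|)^2}.
\]
As $\alpha$ is bounded on $(0,1]$, we have $EW(x,x+h)^q\le Ce^{-\lambda^2/(2\alpha(h)^2)}$ there. Also $\int_{\mathbb R}(|x|+|x+h|)^{-2}dx=2/h$. Therefore
\begin{equation}\label{Q}
EQ_\delta(z)\le C\int_0^{2\delta}e^{-\lambda^2/(2\alpha(h)^2)}\mu(dh)\to0\qquad\mbox{as }\delta\to0.
\end{equation}

Let $\bar\eta(x,s)$ be the mean of $\eta$ over $[x+s,x+2s]$. Fix $\ve\in(0,1/4)$, an interval $I=[x,y]$ of length $h\le\delta/2$, and any $z\in I$. By Jensen's inequality, the mean of $W$ over a rectangle of area $\mathcal A$ in $[z-2h,z+2h]^2$ is at most $(16h^2Q_\delta(z)/\mathcal A)^{1/q}$. Consequently, for $s\le\ve h$,
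\begin{eqnarray*}
|\bar\eta(y,\ve h)-\bar\eta(x,\ve h)|&\le&(1+\ve)\phi(h)\big(\lambda+C\ve^{-2/q}Q_\delta(z)^{1/q}\big),\\
|\bar\eta(x,s)-\bar\eta(x,s/2)|&\le&\phi(2s)\big(\lambda+C(h/s)^{2/q}Q_\delta(z)^{1/q}\big).
\end{eqnarray*}
The second bound also holds at $y$. By regular variation, $\phi(2s)\le C(s/h)^{1/(2p)}\phi(h)$, and $2/q<1/(2p)$. Summing over $s=2^{-j}\ve h$, $j\ge0$, and using continuity, we get
\[
|\Delta_I\eta|\le\phi(|I|)R_\delta(z)\quad\mbox{for all }z\in I,\qquad R_\delta(z):=\lambda_\ve+C_\ve Q_\delta(z)^{1/q},
\]
where $\lambda_\ve=\lambda(1+C\ve^{1/(2p)})$. By Potter's bounds, $\Phi(s\phi(h))/h\le s^p+o(1)(1+s^{p+1})$ as $h\to0$, uniformly in $s\ge0$. Thus, as $\delta\to0$,
\[
\sup_{|\pi|\le\delta/2}\sum_{I\in\pi}\Phi(|\Delta_I\eta|)\le\int_J\Big(R_\delta(z)^p+o(1)\big(1+R_\delta(z)^{p+1}\big)\Big)dz.
\]
By (\ref{Q}), the expectation of the right side tends to $\lambda_\ve^p|J|$. Letting $\ve\to0$ and $\lambda\downarrow\kappa_\Phi$, we find that $Ev_\Phi(\eta,J)\le\kappa_\Phi^p|J|$. Together with the almost sure lower bound, this proves the proposition. \epf

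Now let $X$ be a real L\'evy process with $X_0=0$ and $Ee^{i\xi X_t}=e^{-t\Psi(\xi)}$. We assume only the standard condition for the existence of local times at points: $X$ is not compound Poisson, and $0$ is regular for itself. Equivalently, $X$ has unbounded variation and ${\rm Re}\,(1+\Psi)^{-1}$ is integrable. Then $X$ satisfies the assumptions of Section 2 with $m$ the Lebesgue measure, and $L$ is the occupation density. The process $\eta$ in (\ref{eta}) is stationary, and $d$ is given by (\ref{dlevy}). See \cite[Chapters II and V]{bertoin} for these facts.

\begin{thm}\label{levy}
Let $X$ be such a L\'evy process, and let $\kappa_\Phi$ be defined by {\rm(\ref{dlevy})} and {\rm(\ref{kappa})}.

{\rm(i)} If $\kappa_\Phi<\infty$, then $L$ has a jointly continuous version. Almost surely, for all $t\ge0$ and all compact intervals $J$, the function $L_t$ has finite $\Phi$-variation on $\mathbb R$ and
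\[
v_\Phi(L_t,J)=\kappa_\Phi^p\int_J(L_t^x)^{p/2}\,dx.
\]

{\rm(ii)} If $\kappa_\Phi=\infty$, then almost surely, for all $t>0$, the function $L_t$ has infinite $\Phi$-variation on every neighbourhood of $0$.

In particular, for $p>1$ the local time has finite $p$-variation if and only if
\[
\int_0^1\exp\Big(-\lambda\frac{h^{2/p}}{d(h)^2}\Big)\frac{dh}h<\infty\qquad\mbox{for some }\lambda>0.
\]
\end{thm}
\pf (i) By (\ref{spread}), $d\le C\phi$ near zero, so $\eta$ has a continuous version. Proposition \ref{gauss} and Theorem \ref{markov}(i) give the formula for intervals with rational endpoints. It extends to all intervals by monotonicity. The variation on $\mathbb R$ is finite because $L_t$ has compact support.

(ii) Suppose that $\eta$ had finite $\Phi$-variation on some interval. By Theorem \ref{markov}(i) and stationarity it would have a continuous version, and this contradicts Proposition \ref{gauss}. So Theorem \ref{markov}(ii) applies with $z=0$. \epf

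\begin{cor}\label{examples}
{\rm(a)} If $d$ is regularly varying at zero with index $1/p$ and $\phi(h)\sim d(h)\sqrt{2\log\log(1/h)}$, then a.s.\ $v_\Phi(L_t,J)=\int_J(L_t^x)^{p/2}dx$ for all $t$ and $J$. This covers every stable process of index $\beta\in(1,2]$, whatever its skewness, with $p=2/(\beta-1)$.

{\rm(b)} If $X$ has a Brownian component $\sigma B$ with $\sigma\ne0$, then {\rm(\ref{eight})} holds a.s., whatever the L\'evy measure. For all $t>0$, the $p$-variation of $L_t$ is finite for $p>2$ and infinite for $p=2$.
\end{cor}
\pf (a) The exponential in (\ref{kappa}) is $(\log(1/h))^{-\lambda^2+o(1)}$, so $\kappa_\Phi=1$. For a stable process, ${\rm Re}\,(1+\Psi(\xi))^{-1}$ is asymptotic to a positive multiple of $|\xi|^{-\beta}$. Hence $d(h)^2$ is asymptotic to a positive multiple of $h^{\beta-1}$.

(b) Since $\Psi(\xi)\sim\sigma^2\xi^2/2$ at infinity, we have $d(h)^2\sim4h/\sigma^2$. For the function $\Phi$ in (\ref{eight}) this gives $\kappa_\Phi^2=8/\sigma^2$, and (\ref{eight}) follows from $\int L_t^xdx=t$. For $\Phi(x)=x^2$ it gives $\kappa_\Phi=\infty$. \epf

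\section{Young integrals of the local time and an application to It\^o's formula}

Let $X$ have the L\'evy--It\^o decomposition
\[
X_t=\sigma B_t+bt+\int_0^t\!\int_{|y|\ge1}y\,N(ds\,dy)+\int_0^t\!\int_{|y|<1}y\,\tilde N(ds\,dy),
\]
with $\sigma\ne0$ and an arbitrary L\'evy measure $n$. Eisenbaum and Walsh \cite{ew} proved an It\^o formula for such processes in which the local time term is a stochastic integral. Feng and Zhao \cite{fz08} obtained a formula with a Young integral when $f'$ has finite $q$-variation, $q<2$. They assumed the moment condition of order $3/2$ and a further integrability condition linking $f$ and $n$. Corollary \ref{examples} gives a Young integral without either condition, and for a larger class of functions.

We use Young's theorem (\cite{young}; see also \cite[Chapter 3]{dn}) in the following form. Let $\Theta$ and $\Phi$ be convex and strictly increasing, with $\Theta(0)=\Phi(0)=0$ and $\sum_j\Theta^{-1}(1/j)\Phi^{-1}(1/j)<\infty$. Let $g$ have finite $\Theta$-variation, and let $w$ be continuous with compact support and finite $\Phi$-variation. Then the Riemann--Stieltjes integral $\int g\,dw$ exists and
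\begin{equation}\label{youngineq}
\Big|\int g\,dw\Big|\le C\sum_{j\ge1}\Theta^{-1}\big(V_\Theta(g,\mathbb R)/j\big)\,\Phi^{-1}\big(V_\Phi(w,\mathbb R)/j\big).
\end{equation}

\begin{thm}\label{ito}
Let $\Theta$ be convex and strictly increasing, with $\Theta(0)=0$ and
\[
\sum_{j\ge3}\Theta^{-1}(1/j)\Big(\frac{\log\log j}j\Big)^{1/2}<\infty.
\]
Let $f$ be absolutely continuous, with a left continuous derivative $f'$ of finite $\Theta$-variation on $\mathbb R$, and put
\[
g(x)=\frac{\sigma^2}2f'(x)+\int_{|y|<1}\int_0^1(1-\theta)y^2f'(x+\theta y)\,d\theta\,n(dy).
\]
Then a.s., for all $t\ge0$,
\begin{eqnarray*}
f(X_t)&=&f(0)+\int_0^tf'(X_s)(\sigma\,dB_s+b\,ds)+\int_0^t\!\int_{|y|\ge1}\big(f(X_{s-}+y)-f(X_{s-})\big)N(ds\,dy)\\
&&+\int_0^t\!\int_{|y|<1}\big(f(X_{s-}+y)-f(X_{s-})\big)\tilde N(ds\,dy)-\int_{-\infty}^\infty g(x)\,d_xL_t^x.
\end{eqnarray*}
The last term is a Riemann--Stieltjes integral. It exists outside a null set which depends on neither $f$ nor $t$.
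\end{thm}
\pf The function $g$ is a constant multiple of an average of translates of $f'$. By convexity, this average has finite $\Theta$-variation. The existence of the integral follows from Corollary \ref{examples}(b) and Young's theorem, with $\Phi$ as in (\ref{eight}).

Let $k_j$ be even mollifiers converging to the point mass at zero. It\^o's formula for $f*k_j$ has the stated form, with last term
\[
\int_0^t(g*k_j)'(X_s)\,ds=\int(g*k_j)'(x)L_t^x\,dx=-\int g\,d(L_t*k_j).
\]
The derivatives $f'*k_j$ converge boundedly to $f'$ outside a countable set. So all the other terms converge in probability, locally uniformly in $t$, and hence a.s.\ along a subsequence.

Choose a convex $\tilde\Phi$, regularly varying with index $2$, such that $\tilde\Phi/\Phi\to0$ at zero so slowly that $\sum_j\Theta^{-1}(1/j)\tilde\Phi^{-1}(1/j)$ is still finite. For every $t$, the functions $L_t*k_j-L_t$ tend to zero uniformly, and by convexity their $\Phi$-variations are bounded. Hence their $\tilde\Phi$-variations tend to zero. By (\ref{youngineq}) for $\tilde\Phi$ and dominated convergence, $\int g\,d(L_t*k_j)\to\int g\,dL_t$ for every $t$. \epf

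\footnotesize
\begin{thebibliography}{99}

\bibitem{barlow} M. T. Barlow, {\em Necessary and sufficient conditions for the continuity of local time of L\'evy processes}, Ann. Probab. 16 (1988), 1389--1427.

\bibitem{bw} A. Basse-O'Connor and M. Weber, {\em On the $\Phi$-variation of stochastic processes with exponential moments}, arXiv:1507.00605.

\bibitem{bertoin} J. Bertoin, {\em L\'evy Processes}, Cambridge University Press, 1996.

\bibitem{bgt} N. H. Bingham, C. M. Goldie and J. L. Teugels, {\em Regular Variation}, Cambridge University Press, 1987.

\bibitem{by} N. Bouleau and M. Yor, {\em Sur la variation quadratique des temps locaux de certaines semimartingales}, C. R. Acad. Sci. Paris S\'er. I Math. 292 (1981), 491--494.

\bibitem{chat} S. Chatterjee, {\em A simple invariance theorem}, arXiv:math/0508213.

\bibitem{cck} V. Chernozhukov, D. Chetverikov and K. Kato, {\em Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors}, Ann. Statist. 41 (2013), 2786--2819.

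\bibitem{dn} R. M. Dudley and R. Norvai\v sa, {\em Concrete Functional Calculus}, Springer, 2011.

\bibitem{ek} N. Eisenbaum and H. Kaspi, {\em On the continuity of local times of Borel right Markov processes}, Ann. Probab. 35 (2007), 915--934.

\bibitem{ew} N. Eisenbaum and A. Walsh, {\em An optimal It\^o formula for L\'evy processes}, Electron. Commun. Probab. 14 (2009), 202--209.

\bibitem{fz06} C. R. Feng and H. Z. Zhao, {\em Two-parameter $p,q$-variation paths and integrations of local times}, Potential Anal. 25 (2006), 165--204.

\bibitem{fz08} C. R. Feng and H. Z. Zhao, {\em Variation and rough path properties of local times of L\'evy processes}, arXiv:0811.2179.

\bibitem{fr} P. J. Fitzsimmons and J. Rosen, {\em Ray--Knight theorems for the local times of rebirthed Markov processes}, arXiv:2602.16838.

\bibitem{fv} P. K. Friz and N. B. Victoir, {\em Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press, 2010.

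\bibitem{grr} A. M. Garsia, E. Rodemich and H. Rumsey, {\em A real variable lemma and the continuity of paths of some Gaussian processes}, Indiana Univ. Math. J. 20 (1970), 565--578.

\bibitem{jm} N. C. Jain and D. Monrad, {\em Gaussian measures in $B_p$}, Ann. Probab. 11 (1983), 46--57.

\bibitem{kk} T. Kawada and N. K\^ono, {\em On the variation of Gaussian processes}, Lecture Notes in Math. 330, Springer (1973), 176--192.

\bibitem{mr92} M. B. Marcus and J. Rosen, {\em $p$-variation of the local times of symmetric stable processes and of Gaussian processes with stationary increments}, Ann. Probab. 20 (1992), 1685--1713.

\bibitem{mr93} M. B. Marcus and J. Rosen, {\em $\varphi$-variation of the local times of symmetric L\'evy processes and stationary Gaussian processes}, Seminar on Stochastic Processes 1992, Birkh\"auser (1993), 209--220.

\bibitem{book} M. B. Marcus and J. Rosen, {\em Markov Processes, Gaussian Processes, and Local Times}, Cambridge University Press, 2006.

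\bibitem{meyer} P. A. Meyer, {\em D\'emonstration simplifi\'ee d'un th\'eor\`eme de Knight}, S\'eminaire de Probabilit\'es V, Lecture Notes in Math. 191, Springer (1971), 191--195.

\bibitem{ms} S. J. Montgomery-Smith, {\em Comparison of sums of independent identically distributed random vectors}, Probab. Math. Statist. 14 (1993), 281--285.

\bibitem{perkins} E. Perkins, {\em Local time is a semimartingale}, Z. Wahrsch. Verw. Gebiete 60 (1982), 79--117.

\bibitem{sharpe} M. Sharpe, {\em General Theory of Markov Processes}, Academic Press, 1988.

\bibitem{taylor} S. J. Taylor, {\em Exact asymptotic estimates of Brownian path variation}, Duke Math. J. 39 (1972), 219--241.

\bibitem{wz} Q. Wang and H. Z. Zhao, {\em Rough path properties for local time of symmetric $\alpha$ stable process}, arXiv:1703.02782.

\bibitem{young} L. C. Young, {\em General inequalities for Stieltjes integrals and the convergence of Fourier series}, Math. Ann. 115 (1938), 581--612.

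\end{thebibliography}
\end{document}
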